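\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}
\newcommand{\Z}{\mathbb Z}
\newcommand{\st}{\mathrm{st}}

\begin{document}
\title{Poincar\'e diagonals without compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Klein's theorem that a single obstruction decides whether the diagonal of a Poincar\'e duality space of dimension $d\ge 4$ has a Poincar\'e embedding. The obstruction group is read off from Whitehead products, and the complement is constructed directly, using the Freudenthal and Blakers--Massey theorems.
\end{abstract}
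\maketitle

\section{Introduction}

If $M$ is a closed smooth $d$-manifold, then cutting $M\times M$ along the boundary of a tubular neighborhood of the diagonal gives a decomposition
$$
M\times M \,\simeq\, C\cup_{S(\eta)} D(\eta),
$$
where $\eta$ is the tangent bundle. When $M$ is only a Poincar\'e duality space, one can still ask for such a decomposition, with $\eta$ a $(d-1)$-spherical fibration over $M$ and $(C,S(\eta))$ a Poincar\'e pair. This is called a \emph{Poincar\'e embedding} of the diagonal. Klein \cite{K-diag} found a complete obstruction to its existence when $d\ge4$. The purpose of this note is to give a simpler proof of his theorem.

Let $\pi$ be the fundamental group of $M$ and $w\colon\pi\to\{\pm1\}$ its orientation character. Write $\Z[\bar\pi]$ for the free abelian group on the conjugacy classes $\bar x$ of $\pi$, and put
$$
\tilde Q_d(\pi,w)\,=\,\Z[\bar\pi]\big/\big\langle\, \bar 1,\ \ \bar x-(-1)^d w(x)\,\bar x^{-1}\ \ (x\in\pi)\,\big\rangle .
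$$

\begin{bigthm}[Klein]\label{main}
A connected Poincar\'e duality space $M$ of dimension $d$ has a homotopy invariant
$$
\mu_M\in\tilde Q_d(\pi,w)
$$
with the following properties. If the diagonal $M\to M\times M$ has a Poincar\'e embedding, then $\mu_M=0$. If $d\ge4$, the converse holds.
\end{bigthm}

{\flushleft\it Remarks:}

{\flushleft (1).} The group $\tilde Q_d(\pi)$ of \cite{K-diag} is written without the sign $w(x)$. This makes no difference when $M$ is orientable. In general the calculation (Lemma \ref{group}) produces the sign, just as it does for Wall's self-intersection numbers \cite[ch.~5]{W-book}. The statement with the unsigned group is a formal consequence of Theorem \ref{main}; we deduce it at the end of \S\ref{sec:proof}.
\medskip

{\flushleft (2).} The proof in \cite{K-diag} has three parts. First, for fixed $\eta$, an embedding exists when a stable collapse map desuspends. This is quoted from the compression theory of \cite{K-comp}, which rests on the relative embedding theorem of \cite{K-II}. Second, desuspension is decided by the equivariant Hopf invariant of Crabb and Ranicki \cite{CR}. Third, composition and induction formulas for that invariant determine how it varies with $\eta$, with a final argument that depends on the parity of $d$. We use none of these results.
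\medskip

{\flushleft (3).} Klein and Naef \cite{KN} take the theorem as given and relate $\mu_M$ to the Reidemeister trace. Relative versions of the compression results have recently been proved in \cite{K-rel}.
\medskip

Our argument depends on two observations. The first is that $\eta$ need not be chosen in advance. We let the collapse take values in a Thom space $W$ formed over \emph{all} destabilizations of the tangent fibration. In the fibers of $W$ the Whitehead squares of the bottom cells vanish, and the remaining Whitehead products give $\tilde Q_d(\pi,w)$ directly. There is then no indeterminacy to analyze.

The second is that a map $M\times M\to W$ already decomposes $M\times M$, by taking homotopy preimages. The preimage of the zero section is larger than $M$. Two applications of one lemma about sections, followed by a lifting of cells, cut it down to $M$. The fibration $\eta$ is produced along the way.

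The principle that an unstable collapse yields an embedding goes back to Levine \cite{Levine} and, for Poincar\'e spaces, to Williams \cite{Williams} and Richter \cite{Richter}. Its fiberwise form is \cite[th.~B]{K-comp}, where the closed case is also credited to Richter. Our lemma about sections is a version of the theorem on the stable cohomotopy Euler class, associated with Becker, Larmore and Crabb, and combined with duality by Klein and Williams \cite{KW}. The lifting of cells is in the spirit of Berstein and Hilton \cite{BH} and of the truncation arguments of \cite{K-I}. Both lemmas are proved below.

\begin{out}
In \S2 we list the classical facts that we need. The collapse is set up in \S3, and \S4 defines $\mu_M$. The two lifting lemmas occupy \S5, and \S6 completes the proof.
\end{out}

\section{Preliminaries}

\subsection*{Spaces}
Spaces have the homotopy type of CW complexes. Pushouts, pullbacks and fibers are always the homotopy invariant ones. A commutative diagram, a lift or a section includes the homotopies that make it one. A map is \emph{$k$-connected} if its fibers are $(k-1)$-connected. A map from a complex of dimension $\le k$ lifts through any $k$-connected map, and the lift is unique up to homotopy if the dimension is $<k$. A section of a $k$-connected map is $(k-1)$-connected. We write $Q=\Omega^\infty\Sigma^\infty$. We use the following theorems.

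\begin{itemize}
\item \emph{Freudenthal} (see \cite{Whitehead}). If $F$ is a $(k-1)$-connected based space, $k\ge2$, then $F\to QF$ is $(2k-1)$-connected. For $F=S^k$, the kernel on $\pi_{2k-1}$ is generated by the Whitehead square.
\item \emph{Blakers--Massey} (see \cite[\S2]{Goodwillie}). If $X$ is the pushout of a $p$-connected map $C\to Y$ and a $q$-connected map $C\to E$, then $C\to Y\times_XE$ is $(p+q-1)$-connected.
\item \emph{Mather} \cite{Mather}. The pullback of a pushout square, along a map to its last vertex, is a pushout square.
\item \emph{Wall} \cite{W-fin}. A connected space is finitely dominated if and only if its fundamental group is finitely presented and the chain complex of its universal cover is \emph{perfect}, that is, equivalent to a bounded complex of finitely generated projective modules.
\end{itemize}

\subsection*{Spherical fibrations}
A stable spherical fibration of rank $r\in\Z$ over $Z$ is a family $\alpha$ of spectra equivalent to $S^r$. Its Thom spectrum $Z^\alpha$ is the homotopy colimit of the family. We write fiberwise smash products as sums and omit pullbacks from the notation. A $(d-1)$-spherical fibration $\zeta\colon S(\zeta)\to Z$ determines a stable one of rank $d$, also called $\zeta$. For $d\ge2$ the corresponding map of classifying spaces $BG_d\to BG$ is $d$-connected; that is, its fiber $G/G_d$ is $(d-1)$-connected. This is the classical stable range for spherical fibrations (cf.\ \cite{James}, \cite{Haefliger}).

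By a \emph{splitting} of a space $Y$ with \emph{core} $Z$ we mean a pushout
$$
Y=E\cup_{S(\zeta)}Z,
$$
with $\zeta$ a $(d-1)$-spherical fibration over $Z$. The map $E\to Y$ is $(d-1)$-connected, because $S(\zeta)\to Z$ is. Excision and the Thom isomorphism give
\begin{equation}\label{thom}
Y^\alpha/E^\alpha\simeq Z^{\alpha+\zeta},\qquad H_i(Y,E)\cong H_{i-d}(Z).
\end{equation}
Here $\alpha$ is any stable spherical fibration over $Y$. The coefficients are any local system on $Y$, twisted on the right by the orientation system of $\zeta$.

\subsection*{Poincar\'e spaces}
A \emph{Poincar\'e space} of dimension $n$ is a finitely dominated space $V$, with a rank one local system $\mathcal L$ and a \emph{fundamental class} $[V]\in H_n(V;\mathcal L)$, such that cap product with $[V]$ is an isomorphism for all local coefficients. Poincar\'e pairs are defined similarly \cite{W-PD}. If $n\ge3$, then $V$ is equivalent to an $n$-dimensional complex \cite{W-fin}, \cite{W-PD}.

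A \emph{Spivak pair} for $V$ consists of a stable spherical fibration $\nu$ of rank $-n$ and a class $\rho\in\pi_0(V^\nu)$ whose image under the Hurewicz and Thom homomorphisms is a fundamental class. Spivak pairs exist, and any two are related by an equivalence of fibrations carrying one class to the other \cite{Spivak}, \cite{W-PD}, \cite{K-dual}.

Duality extends to coefficients in any family of spectra $\mathcal E$ over $V$ \cite[ths.~A and D]{K-dual}. A section $t$ of $\Omega^\infty\mathcal E$ induces a map $\nu\to\nu\wedge\mathcal E$, and the assertion is that $t\mapsto t_*\rho$ is a bijection
\begin{equation}\label{duality}
\pi_0\{\text{sections of }\Omega^\infty\mathcal E\}\ \cong\ \pi_0\big(\operatorname{hocolim}_V\,\nu\wedge\mathcal E\big).
\end{equation}

\subsection*{Poincar\'e embeddings}
From now on $M$ is a connected Poincar\'e space of dimension $d$, and
$$
N=M\times M,\qquad [N]=[M]\times[M].
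$$
We regard $M$ as a space over $N$ by the diagonal $\Delta$. A \emph{Poincar\'e embedding} of $\Delta$ is a splitting $N=C\cup_{S(\eta)}M$, extending $\Delta$, such that the images of $[N]$ make $(D(\eta),S(\eta))$ and $(C,S(\eta))$ into Poincar\'e pairs. Here $D(\eta)\simeq M$ is the mapping cylinder of $\eta$. By the Thom isomorphism, the condition on the first pair says:
\begin{equation}\label{degree}
\text{the image of $[N]$ in $H_{2d}(N,C)\cong H_d(M)$ is a fundamental class.}
\end{equation}
We recall the standard reason why this is enough.

\begin{lem}\label{complement}
If $d\ge3$, a splitting $N=C\cup_{S(\eta)}M$ that extends $\Delta$ and satisfies \eqref{degree} is a Poincar\'e embedding.
\end{lem}

\begin{proof}
The map $C\to N$ is $2$-connected, so $\pi_1C=\pi_1N$ and every local system on $C$ extends to $N$. Cap products map the cohomology sequence of $(N,C)$ to the homology sequence of $(N,D(\eta))$. By duality for $N$ and for $(D(\eta),S(\eta))$, the five lemma gives $H^*(C)\cong H_{2d-*}(C,S(\eta))$. The classes of the two pairs have the same boundary in $S(\eta)$, up to sign. Finally, $S(\eta)$, $M$ and $N$ are finitely dominated, so their chain complexes over $\Z[\pi_1N]$ are perfect. By Mayer--Vietoris so is that of $C$, and hence $C$ is finitely dominated.
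\end{proof}

\section{The collapse}

In this section and the next, $d\ge2$. Fix a Spivak pair $(\nu,\rho)$ for $M$, and let $\tau=-\nu$ be the stable tangent fibration. The external product gives a Spivak pair $(\nu_N,\rho_N)$ for $N$. Over $M$ we have
$$
\nu_N+\tau=\nu+\nu+\tau=\nu .
$$
For a space $Y$ over $N$, and for a map $E\to Y$, put
$$
h(Y)=\pi_0(Y^{\nu_N}),\qquad h(Y,E)=\pi_0(Y^{\nu_N}/E^{\nu_N}).
$$

\subsection*{The target}
Let
$$
B=M\times_{BG}BG_d ,
$$
where $M\to BG$ classifies $\tau$. The projection $B\to M$ is $d$-connected. Over $B$ there is a tautological $(d-1)$-spherical fibration $\xi$, with a stable equivalence $\xi\simeq\tau$. If $Z$ is a space over $B$ and $Y=E\cup_{S(\xi)}Z$ is a splitting in spaces over $N$, then \eqref{thom} gives a natural identification
\begin{equation}\label{core}
h(Y,E)=\pi_0(Z^{\nu_N+\xi})=\pi_0(Z^\nu).
\end{equation}
Let $N_0$ be a copy of $N$, and define a space over $N$ by
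$$
W=N_0\cup_{S(\xi)}B .
$$

The fiber of $\Delta$ at $(x,y)$ is the space $A_{xy}$ of paths from $x$ to $y$, and its map to $M$ is canonically homotopic to the constant map at $x$. So the fiber of $W\to N$ is
$$
W_{xy}=T_x\wedge(A_{xy})_+ ,
$$
where $T_x$ is the Thom space of $\xi$ over the fiber $B_x\simeq G/G_d$. In particular $W\to N$ is $d$-connected.

\subsection*{The stable collapse}
Let $\mathcal T$ be the family of spectra over $N$ with fibers $\tau_x\wedge(A_{xy})_+$. The equivalence $\xi\simeq\tau$ gives maps $\Sigma^\infty T_x\to\tau_x$, and hence a map over $N$
$$
\theta\colon W\to\Omega^\infty\mathcal T .
$$
The homotopy colimit of $\nu_N\wedge\mathcal T$ is $M^{\nu_N+\tau}=M^\nu$. The \emph{stable collapse} is the section $c$ of $\Omega^\infty\mathcal T$ that corresponds under \eqref{duality} to $\rho\in\pi_0(M^\nu)$.

If $s$ is a section of $W\to N$, then the class that \eqref{duality} assigns to $\theta s$ is, by its definition, the image of $\rho_N$ under
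\begin{equation}\label{composite}
h(N)\xrightarrow{\ s_*\ }h(W)\longrightarrow h(W,N_0)=\pi_0(B^\nu)\longrightarrow\pi_0(M^\nu).
\end{equation}
Thus $\theta s\simeq c$ if and only if \eqref{composite} sends $\rho_N$ to $\rho$.

\begin{prop}\label{necessary}
If $\Delta$ has a Poincar\'e embedding, then $c$ lifts through $\theta$.
\end{prop}

\begin{proof}
Let $N=C\cup_{S(\eta)}M$ be the embedding, and let $\rho'$ be the image of $\rho_N$ in $h(N,C)=\pi_0(M^{\nu_N+\eta})$. By \eqref{degree}, $(\nu_N+\eta,\rho')$ is a Spivak pair for $M$. Hence some equivalence $\nu_N+\eta\simeq\nu=\nu_N+\tau$ carries $\rho'$ to $\rho$. Cancelling $\nu_N$ gives a stable equivalence $\eta\simeq\tau$, and so a section $M\to B$ that pulls $\xi$ back to $\eta$. Together with $C\to N_0$, this defines a section
$$
s\colon N=C\cup_{S(\eta)}M\longrightarrow N_0\cup_{S(\xi)}B=W
$$
for which \eqref{composite} sends $\rho_N$ to $\rho$.
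\end{proof}

\section{The obstruction}

After a choice of equivalence $\tau_x\simeq S^d$, the map $\theta$ on a fiber has the form
$$
\theta\colon T\wedge A_+\to Q(S^d\wedge A_+),
$$
where $T$ is the Thom space of the tautological fibration over $G/G_d$. Let $\iota\colon S^d\to T$ be the bottom cell. It is a $(2d-1)$-connected map, since $G/G_d$ is $(d-1)$-connected. Each $a\in\pi_0A$ determines a class $\iota_a\in\pi_d(T\wedge A_+)$. We denote the Whitehead product $[\iota_a,\iota_b]$ by $\{a,b\}$. It does not depend on the sign of $\iota$.

\begin{lem}\label{fiber}
The fibers of $\theta$ are $(2d-2)$-connected, and their homotopy group in degree $2d-1$ is the kernel $K$ of $\pi_{2d-1}(\theta)$. The abelian group $K$ is presented by the generators $\{a,b\}$, for $a,b\in\pi_0A$, and the relations
$$
\{a,b\}=(-1)^d\{b,a\},\qquad \{a,a\}=0 .
$$
\end{lem}

\begin{proof}
Put $Y=S^d\wedge A_+$. Choosing a point in each component of $A$ gives
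$$
Y\simeq Y'\vee\bigvee_{a\in\pi_0A}S^d
$$
with $Y'$ a $d$-connected space. For $i\le2d-1$, the group $\pi_iY$ is the sum of the groups of the wedge summands, together with the Whitehead products of distinct spheres when $i=2d-1$. By the Freudenthal theorem, $\pi_iY\to\pi_i^{\st}Y$ is therefore bijective for $i\le2d-2$. For $i=2d-1$ it is onto, with kernel generated by all the products $[\iota_a,\iota_b]$. This homomorphism factors as
$$
\pi_iY\longrightarrow\pi_i(T\wedge A_+)\xrightarrow{\ \theta_*\ }\pi_i^{\st}Y ,
$$
and the first arrow is onto for $i\le2d-1$. So $\theta$ is $(2d-1)$-connected, and the $\{a,b\}$ generate $K$.

To finish the first assertion we show that $\theta_*$ is onto for $i=2d$. The summand $\pi_{2d}^{\st}Y'$ is in the image by the Freudenthal theorem. For the spheres, let $G\subset QS^0$ be the space of stable self-equivalences. The map $G\to G/G_d$ classifies the trivial fibration, stably trivialized over each $g\in G$ by $g$ itself. On Thom spaces it gives $G_+\wedge S^d\to T$, whose adjoint lifts the inclusion $G\subset\Omega^dQS^d$ to $\Omega^dT$. As $G$ is a union of components, $\pi_{2d}T\to\pi_{2d}^{\st}S^d$ is onto.

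The first relation is the symmetry of the Whitehead product. For the second, a stable framing of the manifold $S^d$ gives a map from the Thom space of its tangent bundle to $T$. Compose this with the collapse of $S^d\times S^d$ onto a tubular neighborhood of its diagonal. Each factor meets the diagonal transversally in one point, so the resulting map $S^d\times S^d\to T$ restricts to $\pm\iota$ on each factor. Hence $[\iota,\iota]=0$.

There are no further relations. For $a\ne b$, the map $T\wedge A_+\to T\vee T$ determined by the components $a$ and $b$ kills every generator except $\{a,b\}$ and $\{b,a\}$. It sends $\{a,b\}$ to a generator of the subgroup
$$
\Z\cong\pi_{2d}(T\times T,T\vee T)\subset\pi_{2d-1}(T\vee T).
$$
This gives the stated presentation.
\end{proof}

The groups $K$ form a local system $\mathcal K$ on $N$.

\begin{lem}\label{group}
There is a canonical isomorphism $H^{2d}(N;\mathcal K)\cong\tilde Q_d(\pi,w)$.
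\end{lem}

\begin{proof}
Take a basepoint on the diagonal. There $\pi_0A=\pi$, and the orientation system of $N$ has stalk $\mathcal L\otimes\mathcal L=\Z$. An element $(u,v)\in\pi\times\pi$ acts on $\pi_0A$ by $a\mapsto uav^{-1}$, and on the orientation system by $w(u)w(v)$. By Poincar\'e duality, $H^{2d}(N;\mathcal K)$ is thus the quotient of $K$ by the relations
$$
\{uav^{-1},ubv^{-1}\}=w(u)w(v)\{a,b\}.
$$
The symbols $\{a,b\}$, subject to these relations alone, generate $\Z[\bar\pi]$: mutually inverse maps are
$$
\{a,b\}\mapsto w(b)\,\overline{ab^{-1}},\qquad \bar x\mapsto\{x,1\}.
$$
The two relations of Lemma \ref{fiber} become $\bar x=(-1)^dw(x)\,\bar x^{-1}$ and $\bar1=0$. Neither moving the basepoint along the diagonal nor changing the sign of $[M]$ affects the isomorphism.
\end{proof}

Define
$$
\mu_M\in H^{2d}(N;\mathcal K)=\tilde Q_d(\pi,w)
$$
to be the primary obstruction to lifting $c$ through $\theta$. A homotopy equivalence $M\to M'$ is covered by an equivalence of any chosen Spivak pairs, and this carries $B$, $W$, $\theta$ and $c$ to their counterparts. Hence $\mu_M$ is independent of $(\nu,\rho)$ and is a homotopy invariant.

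\begin{rem}
We indicate the relation with the definition in \cite{K-diag}, although we do not need it. A section $\eta$ of $B\to M$ picks out a family of spaces $Y=S^d\wedge A_+$ mapping to $W$. The primary obstruction to lifting $c$ to this family has coefficients $\pi_{2d}(QY,Y)$, which the stable Hopf invariant identifies with $(H_dY\otimes H_dY)_{\Z/2}$. This is the obstruction measured in \cite{K-diag} by the equivariant Hopf invariant. By naturality it maps to $\mu_M$, and the map of coefficients divides out the terms $\iota_a\otimes\iota_a$.
\end{rem}

\section{Two lifting lemmas}

\subsection*{Sections}

\begin{lem}\label{sections}
Let $V$ be a Poincar\'e space of dimension $n\ge3$ with Spivak pair $(\nu_V,\rho_V)$. Let $p\colon Y\to V$ be $k$-connected, where $n\le2k-1$. If $\alpha\in\pi_0(Y^{\nu_V})$ satisfies $p_*\alpha=\rho_V$, then $p$ has a section $\sigma$ with $\sigma_*\rho_V=\alpha$.
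\end{lem}

\begin{proof}
Apply \eqref{duality} to the family $\Sigma^\infty(Y_v)_+$, where $Y_v$ is the fiber of $p$ at $v$. Then $\alpha$ corresponds to a section of the family of spaces $Q((Y_v)_+)$. Since $p_*\alpha=\rho_V$, the induced map $V\to QS^0$ is homotopic to the constant map $1$. So the section lifts to the family
$$
F_v=\text{fiber over $1$ of }\ Q((Y_v)_+)\to QS^0 .
$$
A choice of point in $Y_v$ identifies the natural map $Y_v\to F_v$ with $Y_v\to QY_v$, which is $(2k-1)$-connected. As $V$ is equivalent to a complex of dimension $n\le 2k-1$, the section lifts further to $Y$. This lift is $\sigma$.
\end{proof}

\subsection*{Cells}
The next lemma transfers a splitting along a highly connected map without changing its core. It involves no duality.

\begin{lem}\label{cells}
Let $X=E\cup_{S(\eta)}P$ be a splitting, where $\eta$ is $(d-1)$-spherical and $d\ge3$. Let $(Y,P)$ be a relative CW complex with cells of dimension $\le2d$, and let $g\colon Y\to X$ be a $(d+1)$-connected map under $P$. Then there are a factorization $S(\eta)\to C\to E$ and an equivalence
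$$
Y\simeq C\cup_{S(\eta)}P
$$
under $P$ and over $X$.
\end{lem}

\begin{proof}
We construct such a space $C_k$ for each relative skeleton $Y_k$. For $C_0$, take $S(\eta)$ together with the relative $0$-cells; these lift to $E$ because $E\to X$ is onto on components. Given $C_k$ with $0\le k\le2d-1$, we have a pushout square
$$
\xymatrix{
C_k\ar[r]\ar[d] & E\ar[d]\\
Y_k\ar[r] & X .
}
$$
The bottom map is $m$-connected, where $m=\min(k,d+1)$. The vertical maps are $(d-1)$-connected, so they induce isomorphisms on $\pi_0$ and $\pi_1$. By excision and the relative Hurewicz theorem in universal covers, the top map is also $m$-connected. By the Blakers--Massey theorem,
$$
C_k\to Y_k\times_XE
$$
is $(m+d-2)$-connected. Since $k\le2d-1$, we have $m+d-2\ge k$.

Consider a $(k+1)$-cell of $Y$. The map $D^{k+1}\to X$ given by $g$ lifts to $E$, because the disk is contractible. This lift and the attaching map define a map $S^k\to Y_k\times_XE$, which lifts to $C_k$ by the above. We have thus lifted $(D^{k+1},S^k)\to(X,Y_k)$ to $(E,C_k)$. Attaching all the lifted cells to $C_k$ gives $C_{k+1}\to E$, with $C_{k+1}\cup_{S(\eta)}P\simeq Y_{k+1}$ under $P$ and over $X$. Take $C=C_{2d}$.
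\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

For $d\le1$ the theorem holds with $\mu_M=0$. For $d\ge2$ the invariant was defined in \S4, and by Proposition \ref{necessary} it vanishes if the diagonal embeds.

Suppose that $d\ge4$ and $\mu_M=0$. We may take $M$ to be a $d$-dimensional complex. Then $N$ has dimension $2d$, so the primary obstruction is the only one. Hence $W\to N$ has a section $s$ with $\theta s\simeq c$.

\medskip\noindent\emph{Step 1: a splitting of $N$.}
Pull back the splitting $W=N_0\cup_{S(\xi)}B$ along $s$. By Mather's theorem,
$$
N=E\cup_{S(\xi)}Z,\qquad\text{where } E=N\times_WN_0,\quad Z=N\times_WB .
$$
Being a section of a $d$-connected map, $s$ is $(d-1)$-connected. So is its pullback $Z\to B$, and therefore so is $Z\to M$. Let $\alpha$ be the image of $\rho_N$ in $h(N,E)=\pi_0(Z^\nu)$. By the naturality of \eqref{core}, the image of $\alpha$ in $\pi_0(M^\nu)$ is the image of $\rho_N$ under \eqref{composite}, which is $\rho$.

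\medskip\noindent\emph{Step 2: shrinking the core.}
Since $d\le2(d-1)-1$, Lemma \ref{sections} gives a section $\sigma\colon M\to Z$ with $\sigma_*\rho=\alpha$. It is $(d-2)$-connected. Put $\eta=\sigma^*\xi$, and let
$$
p\colon X=E\cup_{S(\eta)}M\longrightarrow E\cup_{S(\xi)}Z=N
$$
be the map induced by $\sigma$. Its restriction to $M$ is $\Delta$. The maps from $E$ to $X$ and to $N$ are both $(d-1)$-connected, so $p$ is an isomorphism on $\pi_0$ and $\pi_1$. By \eqref{thom},
$$
H_i(N,X)\cong H_{i-d}(Z,M)=0\qquad\text{for } i\le2d-2,
$$
with any local coefficients. Hence $p$ is $(2d-2)$-connected.

\medskip\noindent\emph{Step 3: a section of $p$.}
Under \eqref{core}, the map $h(X,E)\to h(N,E)$ is $\sigma_*$, so its image contains $\alpha$. It follows that $\rho_N$ maps to zero in $h(N,X)$, and so comes from $h(X)$. Since $2d\le2(2d-2)-1$, Lemma \ref{sections} gives a section $g\colon N\to X$ of $p$. It is $(2d-3)$-connected. The map $g\Delta$ and the inclusion of the core $M\to X$ are two lifts of $\Delta$ through $p$. They are homotopic over $N$, because $d<2d-2$. So $g$ is a map under $M$.

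\medskip\noindent\emph{Step 4: the complement.}
Replace $N$ by the mapping cylinder of a cellular approximation to $\Delta$. Then $(N,M)$ has relative cells of dimension $\le2d$. As $d\ge4$, we have $2d-3\ge d+1$, so Lemma \ref{cells} applies to $g$. We obtain a splitting
$$
N=C\cup_{S(\eta)}M
$$
extending $\Delta$, for which $g$ is a map of splittings that is the identity on the core.

Let $\rho'$ be the image of $\rho_N$ in $h(N,C)=\pi_0(M^\nu)$. The map $pg\colon(N,C)\to(N,E)$ induces the identity on $h(N)$ and $\sigma_*$ on the relative groups. So $\sigma_*\rho'=\alpha$, and projecting to $M$ gives $\rho'=\rho$. Taking Hurewicz images, we see that \eqref{degree} holds. By Lemma \ref{complement} the splitting is a Poincar\'e embedding. This proves Theorem \ref{main}.\qed

\subsection*{The unsigned group}
Finally we deduce the theorem with the group $\tilde Q_d(\pi)=\tilde Q_d(\pi,1)$ of \cite{K-diag} when $M$ is not orientable. Both $\tilde Q_d(\pi,w)$ and $\tilde Q_d(\pi)$ are direct sums of nonzero cyclic groups, with one summand for each set $\{\bar x,\bar x^{-1}\}$, $x\ne1$. Fix, once and for all for the group $\pi$, a generator of each summand of $\tilde Q_d(\pi)$. Define a function
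$$
\lambda\colon\tilde Q_d(\pi,w)\to\tilde Q_d(\pi)
$$
one summand at a time. Where $w(x)=1$ it is the identity. Where $w(x)=-1$ it sends zero to zero and every other element to the chosen generator. Then $\lambda(\mu_M)$ depends only on the homotopy type of $M$, with its fundamental group identified with $\pi$, and it vanishes exactly when $\mu_M$ does. So it too has the two properties in Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BH} I.~Berstein and P.~J.~Hilton, \emph{On suspensions and comultiplications}, Topology \textbf{2} (1963), 73--82.

\bibitem{CR} M.~Crabb and A.~Ranicki, \emph{The geometric Hopf invariant and surgery theory}, Springer, 2017.

\bibitem{Goodwillie} T.~G.~Goodwillie, \emph{Calculus II: analytic functors}, $K$-Theory \textbf{5} (1992), 295--332.

\bibitem{Haefliger} A.~Haefliger, \emph{Differentiable embeddings of $S^n$ in $S^{n+q}$ for $q>2$}, Ann. of Math. \textbf{83} (1966), 402--436.

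\bibitem{James} I.~M.~James, \emph{On the iterated suspension}, Quart. J. Math. Oxford \textbf{5} (1954), 1--10.

\bibitem{K-I} J.~R.~Klein, \emph{Poincar\'e duality embeddings and fiberwise homotopy theory}, Topology \textbf{38} (1999), 597--620.

\bibitem{K-dual} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. \textbf{319} (2001), 421--456.

\bibitem{K-II} J.~R.~Klein, \emph{Poincar\'e duality embeddings and fibrewise homotopy theory, II}, Q. J. Math. \textbf{53} (2002), 319--335.

\bibitem{K-comp} J.~R.~Klein, \emph{Embedding, compression and fiberwise homotopy theory}, Algebr. Geom. Topol. \textbf{2} (2002), 311--336.

\bibitem{K-diag} J.~R.~Klein, \emph{Poincar\'e complex diagonals}, arXiv:math/0611036.

\bibitem{K-rel} J.~R.~Klein, \emph{Embedding, compression, and the relative Hopf invariant}, arXiv:2602.19266.

\bibitem{KN} J.~R.~Klein and F.~Naef, \emph{Poincar\'e complex diagonals and the Bass trace conjecture}, arXiv:2208.06289.

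\bibitem{KW} J.~R.~Klein and E.~B.~Williams, \emph{Homotopical intersection theory, I}, Geom. Topol. \textbf{11} (2007), 939--977.

\bibitem{Levine} J.~Levine, \emph{On differentiable imbeddings of simply-connected manifolds}, Bull. Amer. Math. Soc. \textbf{69} (1963), 806--809.

\bibitem{Mather} M.~Mather, \emph{Pull-backs in homotopy theory}, Canad. J. Math. \textbf{28} (1976), 225--263.

\bibitem{Richter} W.~Richter, \emph{A homotopy-theoretic proof of Williams's metastable Poincar\'e embedding theorem}, Duke Math. J. \textbf{88} (1997), 435--447.

\bibitem{Spivak} M.~Spivak, \emph{Spaces satisfying Poincar\'e duality}, Topology \textbf{6} (1967), 77--101.

\bibitem{W-fin} C.~T.~C.~Wall, \emph{Finiteness conditions for CW-complexes}, Ann. of Math. \textbf{81} (1965), 56--69; \emph{II}, Proc. Roy. Soc. Ser. A \textbf{295} (1966), 129--139.

\bibitem{W-PD} C.~T.~C.~Wall, \emph{Poincar\'e complexes: I}, Ann. of Math. \textbf{86} (1967), 213--245.

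\bibitem{W-book} C.~T.~C.~Wall, \emph{Surgery on compact manifolds}, Academic Press, 1970.

\bibitem{Whitehead} G.~W.~Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.

\bibitem{Williams} B.~Williams, \emph{Hopf invariants, localization and embeddings of Poincar\'e complexes}, Pacific J. Math. \textbf{84} (1979), 217--224.

\end{thebibliography}
\end{document}
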